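\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\eg}{eg}

\title{Positively Lin--Lu--Yau curved graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with minimum degree at least three and positive Lin--Lu--Yau Ricci curvature. We first show that $\Delta(G)\le16$ if $G$ is planar, which is the sharp form of a theorem of Lu and Wang. We then prove that, for all sufficiently large $g$, if $G$ has Euler genus at most $g$, then $G$ has at most $2g+17$ vertices. This bound is attained whenever $g\equiv7\pmod{12}$, and it is within $3$ of the true maximum for every large $g$.
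\end{abstract}

\section{Introduction}

A uniform positive lower bound on Ricci curvature limits the diameter and the volume of a Riemannian manifold, and it is natural to ask how far positive curvature limits the size of a graph. We study this question for the curvature of Lin, Lu and Yau~\cite{LLY}, a variant of the coarse Ricci curvature of Ollivier~\cite{Ollivier}.

Our graphs are finite and have no loops or multiple edges. We write $|G|$, $e(G)$, $\delta(G)$ and $\Delta(G)$ for the order, size, minimum degree and maximum degree of a graph $G$. The degree of $x$ is $d(x)$, and the distance from $x$ to $y$ is $d(x,y)$. The neighborhood of $x$ is $N(x)$, and $N[A]$ consists of the vertices of a set $A$ together with their neighbors. A subscript indicates the graph when it is not $G$. The \emph{square} of a graph is obtained by joining all pairs of vertices at distance two.

The \emph{Euler genus} of a closed surface is two minus its Euler characteristic, and $\eg(G)$ is the least Euler genus of a surface in which $G$ embeds. A connected graph has a cellular embedding in such a surface. If $|G|\ge3$, then Euler's formula gives $e(G)\le3|G|+3\eg(G)-6$, and
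\begin{equation}\label{eq:bip}
e(B)\le 2|G|+2\eg(G)-4\quad\text{for every bipartite subgraph $B$ of $G$.}
\end{equation}
See~\cite{MT} for these facts.

Let $G$ be connected. For $0\le\alpha<1$, let $m_x^\alpha$ be the probability measure that puts mass $\alpha$ at $x$ and spreads the rest evenly over $N(x)$. The \emph{Lin--Lu--Yau curvature} of an edge $xy$ is
\[
\kappa(x,y):=\lim_{\alpha\to1}\frac{1-W_1(m_x^\alpha,m_y^\alpha)}{1-\alpha},
\]
where $W_1$ is the transportation distance for the graph metric. We call $G$ \emph{positively curved} if it is connected and $\kappa(x,y)>0$ for all $xy\in E(G)$. A function $f$ on a set of vertices is \emph{$1$-Lipschitz} if $|f(x)-f(y)|\le d(x,y)$ for all $x,y$ in its domain. Every such function has a $1$-Lipschitz extension to $V(G)$. Put $\LL f(x):=\frac1{d(x)}\sum_{z\in N(x)}(f(z)-f(x))$. We use curvature only through the following formula.

\begin{thm}[M\"unch and Wojciechowski~\cite{MW}]\label{t:MW}
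For an edge $xy$ of a connected graph, $\kappa(x,y)$ is the minimum of $\LL f(x)-\LL f(y)$ over all $1$-Lipschitz functions $f$ with $f(y)-f(x)=1$. The minimum is attained by an integer-valued function.
\end{thm}

For combinatorial curvature, the size problem goes back to Higuchi~\cite{Higuchi}. DeVos and Mohar~\cite{DM} bounded the order of planar graphs with minimum degree at least three and positive combinatorial curvature, apart from prisms and antiprisms, and Ghidelli~\cite{Ghidelli} found the optimal bound. Lu and Wang~\cite{LW} took up the problem for Lin--Lu--Yau curvature. They showed that a positively curved planar graph $G$ with $\delta(G)\ge3$ satisfies $\Delta(G)\le17$ and $|G|\le17^{544}$. The graphs $K_{2,t}$ show that the assumption on $\delta(G)$ is needed. Sharp results have since been obtained for outerplanar graphs~\cite{BOSWY,LLW} and for regular planar graphs~\cite{BJLLLV}.

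More recent work concerns excluded minors. Bai, Liu and Song~\cite{BLS} found the sharp degree bound, and a polynomial order bound, for graphs with no $K_{2,t}$ minor. Song~\cite{Song} and Lu~\cite{Lu} treated complete minors and subdivisions. Esperet and Semaan~\cite{ES} proved that for $2\le s\le t$ only finitely many positively curved graphs have minimum degree at least $s$ and no $K_{s,t}$ minor. By~\eqref{eq:bip}, a graph of Euler genus $g$ has no $K_{3,2g+3}$ minor. Hence each surface carries only finitely many positively curved graphs of minimum degree at least three. Degree bounds on surfaces are also studied in~\cite{Genus}.

These results lead to two extremal problems. What is the best possible degree bound in the theorem of Lu and Wang? And how many vertices can a positively curved graph on a given surface have? We solve the first problem, and we give a sharp bound for the second when the genus is large.

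\begin{thm}\label{t:maxdeg}
If $G$ is a positively curved planar graph with $\delta(G)\ge3$, then $\Delta(G)\le16$. This bound is sharp.
\end{thm}

For sharpness, let $H_{16}$ be the graph on $\mathbb Z_{16}$ with edges $\{i,i+1\}$, $\{2i,2i+2\}$ and $\{4i,4i+4\}$, and add a vertex adjacent to all of $H_{16}$. To our recollection an example of maximum degree $16$ already appears in~\cite{LW}, so we claim only the upper bound as new.

\begin{thm}\label{t:main}
Let $n(g)$ be the maximum order of a positively curved graph $G$ with $\delta(G)\ge3$ and $\eg(G)\le g$. There is an integer $g_0$ such that, for all $g\ge g_0$,
\[
2g+14\le n(g)\le 2g+17,
\]
and $n(g)=2g+17$ if in addition $g\equiv7\pmod{12}$.
\end{thm}

We know of no earlier bound on $n(g)$ that is linear in $g$. The extremal graphs have seven vertices of large degree, divided into classes of sizes $3$, $2$ and $2$. Every other vertex has degree three and has one neighbor in each class. Our proof gives no explicit value of $g_0$, and it does not determine $n(g)$ for small $g$.

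Our starting point is the method of Bai, Liu and Song~\cite{BLS}. To bound the degree, they test the curvature with a truncated distance function and then contract the second neighborhood of a vertex to obtain a cone. We follow this plan for Theorem~\ref{t:maxdeg}, with a carefully chosen contraction. To bound the order, they insert the estimate $\kappa\ge1/(\Delta(\Delta-1))$, also used in~\cite{LW}, into a spectral gap inequality. In our setting $\Delta$ can grow linearly with $g$, and this argument loses powers of $g$. We therefore apply such an estimate only near edges whose ends have small degree (Lemma~\ref{lem:light}).

Section~\ref{s:aux} contains three lemmas that do not involve curvature. Theorem~\ref{t:maxdeg} is proved in Section~\ref{s:maxdeg}. The upper and lower bounds of Theorem~\ref{t:main} are proved in Sections~\ref{s:upper} and~\ref{s:lower}.

\section{Structural properties of some auxiliary graphs}\label{s:aux}

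An \emph{ear} of a maximal outerplanar graph is a vertex of degree two. Its \emph{value} is the sum of the degrees of its two neighbors.

\begin{lem}\label{lem:outer}
Let $H$ be a maximal outerplanar graph with $|H|\ge8$. Suppose that every ear has value at least $11$, and that no path on three vertices has degrees $2,3,3$ in this order. Then $|H|\ge18$, and some ear has value exactly $11$.
\end{lem}

\begin{proof}
For an edge $xy$, each of the two arcs of the outer cycle from $x$ to $y$ induces a subgraph, which we call a \emph{piece} with \emph{base} $xy$. Its vertices other than $x,y$ are \emph{inner}. Its \emph{type} is $(i,j)$, where $i$ and $j$ are the numbers of inner neighbors of $x$ and of $y$. A piece is \emph{trivial} if it has no inner vertex. A nontrivial piece consists of a triangle $xzy$ and two subpieces with bases $xz$ and $zy$. A piece is \emph{small} if all its inner vertices have degree at most $6$ in $H$.

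We show by induction that a nontrivial small piece has the following properties.
\begin{enumerate}[(a)]
\item Its type $(i,j)$ is $(1,1)$, $(2,1)$ or $(1,2)$, or else $i,j\in\{2,3\}$. It has $i+j-1$ inner vertices.
\item If $i\ge2$, then $d_H(x)\ge7$. If $i=3$ or $(i,j)=(2,1)$, then $x$ is adjacent to an ear whose other neighbor has degree $3$, and so $d_H(x)\ge8$. The symmetric statements hold for $y$.
\end{enumerate}
Since $d_H(z)\le6$, property (b) shows that $z$ has at most one inner neighbor in each subpiece. So the subpiece with base $xz$ is trivial, or has type $(1,1)$, or has type $(2,1)$. In the last case its arc is $xvpz$ with $d_H(v)=2$ and $d_H(p)=3$. The other subpiece is described symmetrically. If both subpieces are trivial, the piece has type $(1,1)$. If exactly one is nontrivial, then $d_H(z)=3$. The excluded path forces that subpiece to have type $(1,1)$, and the piece has type $(2,1)$ or $(1,2)$. If both are nontrivial, then $d_H(z)=4$ and $i,j\in\{2,3\}$. Here $i=2$ means that $x$ and $z$ are the neighbors of an ear, so $d_H(x)\ge7$. In each case (a) and (b) follow.

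Now let $xzy$ be a triangle with $d_H(z)\ge7$, and suppose that the pieces with bases $xz$ and $zy$ that avoid the third vertex of the triangle are small. Then $z$ has three inner neighbors in one of them. By (b), $d_H(z)\ge8$, so $z$ has three inner neighbors in both. Thus
\begin{enumerate}
\item[(c)] $d_H(z)=8$, some ear has value $11$, the vertex $z$ has three inner neighbors in each of the two pieces, each piece has at least four inner vertices, and $d_H(x),d_H(y)\ge7$.
\end{enumerate}

A small piece has at most five inner vertices. Since $|H|\ge8$, there is a minimal piece $P$ that is not small. Let $xy$ be its base and $xzy$ its triangle. Then (c) applies, so some ear has value $11$, and $P$ has at least nine inner vertices. Let $P'$ be the other piece with base $xy$. If $P'$ is not small, then it contains a minimal piece that is not small, and $|H|\ge2+9+9$. If $P'$ is small, then (c) applies to each of $x,y,z$. All three pieces around the triangle then have type $(3,3)$, and $|H|=3+3\cdot5=18$.
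\end{proof}

Let $L$ be a graph whose edges have positive weights with sum $1$. The \emph{weight} of a vertex is the total weight of the edges incident with it. We call $L$ \emph{balanced} if every vertex has weight at least $1/3$ and, for every edge $e$, the edges disjoint from $e$ have total weight at most $1/3$.

\begin{lem}\label{lem:link}
A balanced graph $L$ is connected and has at most five vertices. If $|L|=5$, then $L$ is complete multipartite, and either $\delta(L)\ge3$ or $L=K_{2,3}$. If $L$ is a path on four vertices, then its ends have weight $1/3$.
\end{lem}

\begin{proof}
The vertex weights sum to $2$, so $|L|\le6$. If $|L|=6$, then every vertex has weight $1/3$. The edges meeting a given edge then have total weight less than $2/3$, a contradiction.

Suppose that $L$ is not complete multipartite. Then there are an edge $bc$ and a vertex $z$ adjacent to neither $b$ nor $c$. It follows that $z$ has weight exactly $1/3$, and that every edge disjoint from $bc$ contains $z$. In particular, this proves the statement about paths. Let $y$ be a neighbor of $z$, let $\omega$ be the weight of $bc$, and let $p$ be the total weight of the edges from $y$ to $\{b,c\}$.

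Suppose that there is a fifth vertex $y'$, and define $p'$ in the same way. Then $\omega+p+p'=2/3$. The edge $zy$ gives $\omega+p'\le1/3$. Hence $p'<1/3$, and so $y'$ is adjacent to $z$. The edge $zy'$ now gives $\omega+p\le1/3$. Adding the two inequalities yields $\omega\le0$, a contradiction. Thus $|L|=4$ and $p=2/3-\omega\ge1/3$, so $L$ is connected.

Finally, let $L$ be complete multipartite. Since it has an edge, it is connected. If $|L|=5$ and $\delta(L)\le2$, then some part has at least three vertices. Each of them has weight at least $1/3$, so this part has exactly three vertices and meets every edge. Hence $L=K_{2,3}$.
\end{proof}

A graph is \emph{locally connected} if every neighborhood induces a connected subgraph. The next lemma is known; see~\cite{GOPS}. We include a proof for completeness.

\begin{lem}\label{lem:square}
Let $\Lambda$ be a connected, locally connected graph with $\Delta(\Lambda)\le4$ and $|\Lambda|\ge8$. Then $\Lambda$ is the square of a path or of a cycle.
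\end{lem}

\begin{proof}
By local connectivity, if a vertex $x$ of a set $X$ has neighbors both in $X$ and outside $X$, then there is a triangle $xx'p$ with $x'\in X$ and $p\notin X$. We use this observation repeatedly.

Suppose that some neighborhood does not induce a path. Then $\Lambda$ contains $K_4$, $K_{1,1,3}$ or the wheel on five vertices. In the first case it also contains $K_{1,1,3}$, by the observation. Let $X$ be the vertex set of a copy of $K_{1,1,3}$ or of the wheel. A vertex of $X$ with a neighbor outside $X$ has at least three neighbors in $X$. This is clear for the wheel. For $K_{1,1,3}$ it follows from the observation, because the two vertices of degree four have no outside neighbors. So at most four edges leave $X$, and at most one leaves each vertex. By the observation, every vertex of $N_\Lambda[X]\setminus X$ has at least two neighbors in $X$, and so $|N_\Lambda[X]|\le7$. Hence some $p\in N_\Lambda[X]\setminus X$ has a neighbor outside $X$. Applying the observation to $p$ and $X\cup\{p\}$ gives a vertex of $X$ with two outside neighbors, a contradiction.

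Thus every neighborhood induces a path. Every edge lies in one or two triangles, and every vertex lies in at most three. Call two triangles adjacent if they share an edge. This defines a connected graph on the triangles. If a triangle had three neighbors, then the four triangles would span six vertices, and by the observation no edge would leave these six vertices. So the triangles form a path or a cycle $t_1,t_2,\ldots$, along which the triangles containing any given vertex are consecutive. Let $x_i$ be the common vertex of $t_{i-1},t_i,t_{i+1}$. It lies in no other triangle. Therefore the $x_i$ are distinct and $t_i=\{x_{i-1},x_i,x_{i+1}\}$, where in the case of a path we extend the numbering to the two remaining vertices at each end.
\end{proof}

\section{Proof of Theorem~\ref{t:maxdeg}}\label{s:maxdeg}

The following lemma is used throughout the paper. It applies the test function of~\cite[Lemma~3.1]{BLS} to an arbitrary subset of a neighborhood. For an edge $vu$ and a set $W\subseteq N(v)\setminus\{u\}$, define
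\[
\Gamma_{vu}(W):=|A\cap N(u)|+|N[A]\cap N(u)|,\qquad\text{where } A:=W\cup\{v\}.
\]

\begin{lem}\label{lem:key}
If $G$ is positively curved, then for all adjacent $v,u$ and all $W\subseteq N(v)\setminus\{u\}$,
\begin{equation}\label{eq:key}
\Gamma_{vu}(W)>\frac{|W|}{d(v)}\,d(u).
\end{equation}
The converse holds if $G$ has diameter two.
\end{lem}

\begin{proof}
Let $f(x):=\min\{d(x,A),2\}$. Then $f$ is $1$-Lipschitz, $f(v)=0$ and $f(u)=1$. Moreover,
\[
\LL f(v)=1-\frac{|W|}{d(v)}\quad\text{and}\quad \LL f(u)=1-\frac{\Gamma_{vu}(W)}{d(u)}.
\]
So~\eqref{eq:key} follows from Theorem~\ref{t:MW}.

For the converse, let $f'$ be an integer-valued $1$-Lipschitz function with $f'(v)=0$ and $f'(u)=1$. As the diameter is two, we may assume that $f'$ takes values in $\{0,1,2\}$, after replacing it by $1-f'$ and exchanging $u$ and $v$ if necessary. Let $W$ be the set of zeros of $f'$ in $N(v)$. Then $f'\le f$, with equality on $N[v]$. Hence $\LL f'(v)-\LL f'(u)\ge\LL f(v)-\LL f(u)>0$.
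\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:maxdeg}]
Fix a plane embedding of $G$, and suppose that a vertex $u$ has degree $D\ge17$. Let $S:=N(u)$. Call a vertex $w\notin N[u]$ \emph{external}, and put $S_w:=N(w)\cap S$. A \emph{trace} is an edge of $G[S]$, or a set $S_w$ of size at least two with $w$ external. Traces of different origin are regarded as different. Place $S$ on a circle, in the cyclic order of the edges at $u$.

Let $B$ be a trace. The edges from $u$ to $B$, together with the edge or the star that defines $B$, divide the plane into $|B|$ regions. These correspond to the arcs between cyclically consecutive points of $B$. The edge or star that defines any other trace lies in the closure of one region. Therefore
\begin{equation}\label{eq:arc}
\text{every other trace lies in a closed arc between two consecutive points of $B$.}
\end{equation}

For $|S_w|\ge3$, let $P_w$ be the convex polygon with vertex set $S_w$. A vertex of $P_w$ is \emph{plain} if its two neighbors in the cyclic order of $S$ belong to $S_w$. Choose a vertex of $P_w$ as its \emph{apex}, taking a plain vertex if there is one. Draw all traces of size two, all sides of the polygons $P_w$, and all diagonals of each $P_w$ at its apex. The diagonals correspond to contracting $w$ into the apex. By~\eqref{eq:arc}, these segments do not cross. Extend them to a triangulation $H$ of the convex polygon on $S$. Two vertices of $S$ at distance at most two in $G-u$ are at distance at most two in $H$.

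\begin{claim}\label{cl:ear}
Every ear of $H$ has value greater than $2D/3-1$.
\end{claim}

\begin{proof}
Let $v$ be an ear with neighbors $p$ and $q$, and let $W:=N(v)\setminus\{u\}$. Exactly $d_H(p)+d_H(q)-2$ vertices of $H$ are within distance two of $v$. So $\Gamma_{vu}(W)\le3+d_H(p)+d_H(q)-2$. Since $|W|/d(v)\ge2/3$, the claim follows from~\eqref{eq:key}.
\end{proof}

\begin{claim}\label{cl:233}
No path $vpr$ of $H$ has $d_H(v)=2$ and $d_H(p)=d_H(r)=3$.
\end{claim}

\begin{proof}
Suppose otherwise. By Claim~\ref{cl:ear}, $r$ is not adjacent to $v$ in $H$. So there are vertices $q,s$ such that $q,v,p,r,s$ are consecutive on the circle and $qvp$, $qpr$, $qrs$ are triangles of $H$. Let $qst$ be the other triangle on $qs$, and let $X:=\{q,v,p,r,s\}$. Call a vertex $x\ne u$ of $G$ \emph{local} if $N[x]\cap S\subseteq X$. The vertices $v,p,r$ are local.

Suppose that $x\in\{v,p\}$ and that, for some vertex $z$, the set $W:=N(x)\setminus\{u,z\}$ consists of local vertices and does not contain $q$. Then $\Gamma_{xu}(W)\le3+5<D/2$, and so $d(x)-2\le|W|<d(x)/2$ by~\eqref{eq:key}. Hence $d(x)=3$ and $|W|=1$. Using~\eqref{eq:key} again, we find a vertex $y$ such that
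\begin{equation}\label{eq:three}
N(x)=\{u,z,y\}\quad\text{and}\quad\Gamma_{xu}(\{y\})\ge6.
\end{equation}

Suppose first that $v$ or $p$ has an external neighbor $w$ that is not local. Then $|S_w|\ge3$, and $P_w$ contains the triangles $qpr$, $qrs$ and $qst$. Their only common vertex is $q$, so $q$ is the apex of $P_w$. Since $r$ is plain, so is $q$. Thus $X\subseteq S_w$. By~\eqref{eq:arc}, every other trace that meets $\{v,p,r\}$ is a pair of consecutive points. So~\eqref{eq:three} applies with $x=p$ and $z=w$. However, $\Gamma_{pu}(\{y\})\le2+3$ if $y\in\{v,r\}$, and $\Gamma_{pu}(\{y\})\le1+2$ if $y$ is external. This is a contradiction.

Therefore all external neighbors of $v$ and $p$ are local, and~\eqref{eq:three} applies to both $v$ and $p$ with $z=q$. In particular, $pq\in E(G)$. Let $y$ be the third neighbor of $v$. If $y$ is external, then $S_y\subseteq\{q,v,p\}$ by~\eqref{eq:arc}, and $\Gamma_{vu}(\{y\})\le1+3$. Hence $y=p$. But then $N(p)=\{u,q,v\}$ and $\Gamma_{vu}(\{p\})=2+3$, contrary to~\eqref{eq:three}.
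\end{proof}

By Claim~\ref{cl:ear}, every ear of $H$ has value at least $11$. By Claim~\ref{cl:233} and Lemma~\ref{lem:outer}, $D\ge18$ and some ear has value $11$. This contradicts Claim~\ref{cl:ear}. Hence $\Delta(G)\le16$.

For sharpness, let $G$ consist of the outerplanar graph $H_{16}$ and a vertex $u$ adjacent to all its vertices. Then $G$ is planar and has diameter two. The vertices of $H_{16}$ have degrees $3$, $5$ and $7$ in $G$. We check~\eqref{eq:key} for each ordered edge $(v,y)$ and each $W$. If $u\in A$, then $\Gamma_{vy}(W)>d(y)$, so assume that $u\notin A$.

Let $y=u$. We have $\Gamma_{vu}(W)\ge1+|W|+d(v)$. This exceeds $16|W|/d(v)$ unless $(d(v),|W|)$ is $(3,2)$, $(5,3)$ or $(5,4)$. In these cases $N[A]$ contains at least eight vertices of $H_{16}$. So $\Gamma_{vu}(W)$ is at least $11$, $12$ and $13$, respectively, which suffices.

Let $y\ne u$. Then $|W|\le d(v)-2$, and $\Gamma_{vy}(W)\ge2+|N(v)\cap N(y)|$. This lower bound is $4$ if $v$ or $y$ has degree three, and it is $5$ if the degrees are $5$ and $7$. It suffices in both cases. By symmetry, the remaining case is $v=0$ and $y=4$, where we need $\Gamma_{vy}(W)>|W|$ for $W\subseteq\{1,2,12,14,15\}$. Here $\Gamma_{vy}(W)$ is always at least $4$, it is at least $5$ if $12\in W$, and it is at least $6$ if $2\in W$. So $G$ is positively curved by Lemma~\ref{lem:key}.
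\end{proof}

\section{Proof of Theorem~\ref{t:main}: the upper bound}\label{s:upper}

We begin with two lemmas.

\begin{lem}\label{lem:basic}
Let $G$ be positively curved.
\begin{enumerate}[(a)]
\item Every edge $xy$ satisfies $\kappa(x,y)\ge1/(d(x)d(y))$.
\item If $u$ and $w$ are distinct neighbors of $v$, then $d(u)<d(v)(d(v)+d(w)+1)$.
\item A shortest path contains at most seven vertices of degree three.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{t:MW}, $d(x)d(y)\kappa(x,y)$ is an integer, which gives (a). Part (b) follows from~\eqref{eq:key}, since $\Gamma_{vu}(\{w\})\le2+d(v)+d(w)-1$. For (c), let $f$ be the distance from the first vertex of the path. Then $\LL f$ strictly decreases along the path. At a vertex of degree three it is a multiple of $1/3$ in $[-1,1]$.
\end{proof}

Let $Y_M(G)$ be the set of vertices of degree at most $M$ that have a neighbor of degree at most $M$. The next lemma shows that this set is negligible in a large positively curved graph. Its proof considers an edge of maximum gradient, as in~\cite{JMR}, and bounds distances by the lengths of electrical flows, as in electrical routing~\cite{KM}.

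\begin{lem}\label{lem:light}
For every integer $M\ge1$ and every $\varepsilon>0$ there is a constant $C$ such that every positively curved graph $G$ satisfies $|Y_M(G)|\le\max\{\varepsilon\, e(G),C\}$.
\end{lem}

\begin{proof}
Let $Y:=Y_M(G)$, and suppose that $|Y|>\varepsilon\, e(G)$. Put $M_0:=M$ and $M_{i+1}:=3M_i^2$. By Lemma~\ref{lem:basic}(b) and induction, a vertex at distance $i$ from $Y$ lies on an edge whose ends have degree at most $M_i$. In particular, by Lemma~\ref{lem:basic}(a), every edge meeting $Y$ has curvature at least $1/(3M^3)$.

Let $Kf(x):=-d(x)\LL f(x)$. Since $G$ is connected, for each $y\in Y$ there is a function $\varphi_y$ with $K\varphi_y=\mathbf 1_{\{y\}}-\mathbf 1_Y/|Y|$. Given signs $s_y\in\{-1,1\}$, let $\varphi:=\sum_y s_y\varphi_y$. Then $|\LL\varphi|\le2$, and $\LL\varphi$ vanishes outside $Y$. Choose adjacent vertices $a,b$ maximizing $m:=\varphi(b)-\varphi(a)$. If $m>0$, then $\varphi/m$ is $1$-Lipschitz, and Theorem~\ref{t:MW} gives
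\[
0<m\,\kappa(a,b)\le\LL\varphi(a)-\LL\varphi(b)\le4.
\]
So the edge $ab$ meets $Y$, and hence $m\le12M^3$. As the signs were arbitrary,
\[
\sum_{y\in Y}|\varphi_y(a)-\varphi_y(b)|\le12M^3\quad\text{for every edge } ab.
\]
For each $y\in Y$, summation by parts gives
\[
\frac1{|Y|}\sum_{z\in Y}d(y,z)=-\sum_{x\in V(G)}d(y,x)K\varphi_y(x)
=-\sum_{ab\in E(G)}\bigl(d(y,a)-d(y,b)\bigr)\bigl(\varphi_y(a)-\varphi_y(b)\bigr).
\]
The sum of the right-hand side over $y\in Y$ is at most $12M^3e(G)$. So some $y\in Y$ has average distance at most $12M^3/\varepsilon$ to the vertices of $Y$. At least half of $Y$ then lies within distance $24M^3/\varepsilon$ of $y$. The degree bounds $M_i$ bound the size of this ball in terms of $M$ and $\varepsilon$.
\end{proof}

We now prove the upper bound in the following form.

\begin{thm}\label{t:upper}
All but finitely many positively curved graphs $G$ with $\delta(G)\ge3$ satisfy $|G|\le2\eg(G)+17$.
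\end{thm}

\begin{proof}
Suppose that there is a sequence of counterexamples $G$ with $n:=|G|\to\infty$. Asymptotic notation refers to this sequence, and $n$ is always taken to be large. Let $g:=\eg(G)$. Then $2g\le n$, and so $e(G)\le9n/2$.

By Lemma~\ref{lem:light}, $|Y_M(G)|=o(n)$ for each fixed $M$. We may therefore let $M\to\infty$ so slowly that this remains true. Only $o(n)$ vertices have degree greater than $M$. So $n-o(n)$ vertices have degree at most $M$ and have only neighbors of degree greater than $M$. These vertices form an independent set, and by~\eqref{eq:bip} their degrees sum to at most $3n$. Since $\delta(G)\ge3$, all but $o(n)$ of them have degree three. Let $T$ be the set of those that do. Then $T$ is independent and $|T|=n-o(n)$.

A \emph{hub} is a vertex with a neighbor in $T$. Every hub has degree greater than $M$, so there are $o(n)$ hubs. For distinct hubs $a,b$, put
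\[
T(a):=N(a)\cap T,\qquad T(a,b):=T(a)\cap T(b),\qquad r(a):=d(a)-|T(a)|.
\]
Note that $\sum_{b\ne a}|T(a,b)|=2|T(a)|\le2d(a)$.

Let $v\in T$ have neighbors $a,b,c$. Lemma~\ref{lem:basic}(b) gives $d(b)\le4d(a)$. Applying~\eqref{eq:key} to the edge $va$, with $W=\{b\}$ and with $W=\{b,c\}$, we obtain
\begin{align}
|T(a,b)|&>d(a)/3-r(a)-2,\label{eq:one}\\
|T(a,b)\cup T(a,c)|&>2d(a)/3-r(a)-3.\label{eq:two}
\end{align}
If $a$ and $b$ are hubs that are adjacent in $G$, then~\eqref{eq:key} for the edge $ba$ with $W=T(b)$ gives
\begin{equation}\label{eq:adj}
2|T(a,b)|>\frac{|T(b)|}{d(b)}\,d(a)-r(a)-1.
\end{equation}

\begin{claim}\label{cl:few}
The sum of $r(a)$ over all hubs $a$ is $o(n)$.
\end{claim}

\begin{proof}
Take a cellular embedding of $G$ of Euler genus $g$. For a face $F$, let $q(F)$ be the number of its corners at vertices outside $T$. The length of $F$ is at least $3$ and at most $2q(F)$, so $q(F)\ge2$. By Euler's formula,
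\[
\sum_F\bigl(q(F)-2\bigr)=2e(G)-3|T|-2\bigl(e(G)-n+2-g\bigr)\le3(n-|T|)=o(n).
\]
Call $F$ \emph{regular} if $q(F)=2$. The other faces have total length $o(n)$. A regular face is a triangle with one corner in $T$, or a quadrangle with two opposite corners in $T$.

Let $i(a)$ be the number of corners at a hub $a$ in faces that are not regular. Every other corner at $a$ is bounded by an edge to $T$. Hence $d(a)\le2|T(a)|+i(a)$. If $r(a)>3d(a)/5$, then $i(a)>d(a)/5$, so the degrees of such hubs sum to $o(n)$. Let $T'$ be the set of vertices of $T$ adjacent to no such hub. Then $|T\setminus T'|=o(n)$.

Call a pair of hubs $a,b$ \emph{strong} if $|T(a,b)|\ge\max\{d(a),d(b)\}/160$. Each hub lies in at most $320$ strong pairs. Let $v\in T'$ have neighbors $a,b,c$. By~\eqref{eq:two}, one of $T(a,b)$ and $T(a,c)$ has size at least $d(a)/40$, and the corresponding pair is strong. The same holds at $b$ and at $c$. So any two vertices of $N(v)$ are joined by a chain of at most two strong pairs. As there are $o(n)$ hubs and $|T\setminus T'|=o(n)$, only $o(n)$ pairs of vertices have a common neighbor in $T$.

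An edge with no end in $T$ lies on a face that is not regular, or on a regular triangle. In the second case its ends have a common neighbor in $T$. So there are $o(n)$ such edges.
\end{proof}

Let $\Lambda$ be the graph on the hubs in which $a$ and $b$ are adjacent if $T(a,b)\ne\emptyset$. Call a hub $a$ \emph{pure} if $r(a)\le d(a)/100$. By~\eqref{eq:one},
\begin{equation}\label{eq:pure}
\text{if $a$ is pure, then $|T(a,b)|\ge0.3\,d(a)$ for all $b\in N_\Lambda(a)$, and so $d_\Lambda(a)\le6$.}
\end{equation}

\begin{claim}\label{cl:closed}
If $a$ is pure and $x\in N(a)\setminus N_\Lambda(a)$, then $x$ is not a hub and $N(x)\subseteq N_\Lambda[a]$.
\end{claim}

\begin{proof}
This is clear if $x\in T$, so let $x\notin T$. Put $W:=N(x)\setminus N_\Lambda[a]$ and $A:=W\cup\{x\}$. All neighbors of a vertex of $T(a)$ lie in $N_\Lambda[a]$, which is disjoint from $A$. So no vertex of $T(a)$ has a neighbor in $A$, and in particular none lies in $W$. Thus $N[A]\cap T(a)=\emptyset$, and $\Gamma_{xa}(W)\le2r(a)\le d(a)/50$. By~\eqref{eq:key} and~\eqref{eq:pure}, $50|W|<d(x)\le|W|+7$. Hence $W=\emptyset$ and $d(x)\le7<M$.
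\end{proof}

\begin{claim}\label{cl:bounded}
The graph $\Lambda$ is connected, it has at most $7^{63}$ vertices, and every hub is pure.
\end{claim}

\begin{proof}
By Claim~\ref{cl:few}, the degrees of the hubs that are not pure sum to $o(n)$. For any set $X$ of hubs, \eqref{eq:pure} shows that the pure hubs with a $\Lambda$-neighbor in $X$ have degree sum at most $7\sum_{b\in X}d(b)$. So the hubs within $\Lambda$-distance $65$ of a hub that is not pure also have degree sum $o(n)$. All hubs together have degree sum at least $3|T|$. Hence there is a hub $x_0$ such that every hub within $\Lambda$-distance $65$ of $x_0$ is pure.

Let $i\le64$. By Claim~\ref{cl:closed} and induction, a vertex at distance $i$ from $x_0$ in $G$ either is a hub within $\Lambda$-distance $i$ of $x_0$, or is not a hub and has only such hubs as neighbors. By~\eqref{eq:pure}, it therefore suffices to show that $G$ has no shortest path $x_0x_1\ldots x_{64}$.

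Suppose that it has one. All hubs on the path, and all their $\Lambda$-neighbors, are pure. Call an index $i\in\{1,\ldots,63\}$ \emph{good} if $x_{i-1}$ and $x_{i+1}$ have a common neighbor in $T$. By Claim~\ref{cl:closed}, $i$ is good whenever $x_i$ is not a hub. We show that among any seven consecutive indices $j,\ldots,j+6$, one is good.

If not, then $x_j,\ldots,x_{j+6}$ are hubs. By Claim~\ref{cl:closed}, some vertex of $T$ has neighborhood $\{x_j,x_{j+1},z\}$ for a hub $z$. Let $j<i<j+6$, and suppose that a vertex of $T$ has neighborhood $\{x_{i-1},x_i,z\}$. By~\eqref{eq:two} and~\eqref{eq:adj},
\[
|T(x_i,x_{i-1})\cup T(x_i,z)|\ge0.65\,d(x_i)\quad\text{and}\quad|T(x_i,x_{i+1})|\ge0.48\,d(x_i).
\]
So these two sets have a common vertex. Since $i$ is not good, $z\ne x_{i+1}$, and this vertex is not adjacent to $x_{i-1}$. Its neighborhood is therefore $\{x_i,x_{i+1},z\}$. By induction, $z$ is adjacent in $\Lambda$ to all of $x_j,\ldots,x_{j+6}$, contrary to~\eqref{eq:pure}.

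For $k=0,\ldots,7$, choose a good index $i\in\{8k+1,\ldots,8k+7\}$. No two of the chosen indices are consecutive, so we may replace each corresponding $x_i$ by a vertex of $T$. The result is a shortest path with eight vertices of degree three, contrary to Lemma~\ref{lem:basic}(c).
\end{proof}

By Claims~\ref{cl:closed} and~\ref{cl:bounded},
\begin{equation}\label{eq:clique}
\text{if $x$ is not a hub, then $N(x)$ is a set of hubs forming a clique of $\Lambda$.}
\end{equation}
Hubs that are adjacent in $\Lambda$ have degrees within a factor of $4$. So Claims~\ref{cl:few} and~\ref{cl:bounded} show that every hub $a$ has $d(a)=\Theta(n)$ and $r(a)=o(d(a))$. After passing to a subsequence, we may assume that $\Lambda$ and the subgraph of $G$ induced by the hubs are fixed, and that the limits
\[
\omega(abc):=\lim\frac1n\,\bigl|\{v\in T:N(v)=\{a,b,c\}\}\bigr|
\]
exist. The \emph{link} $L_a$ of a hub $a$ is the graph on $N_\Lambda(a)$ whose edges are the pairs $bc$ with $\omega(abc)>0$. We give these edges weights proportional to $\omega(abc)$, with sum $1$. By~\eqref{eq:one} and~\eqref{eq:two}, every link is balanced. By Lemma~\ref{lem:link}, every link is connected and $\Delta(\Lambda)\le5$. Since each link is a subgraph of $\Lambda$, the graph $\Lambda$ is locally connected. By~\eqref{eq:adj},
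\begin{equation}\label{eq:half}
\text{if two hubs $a,b$ are adjacent in $G$, then $b$ has weight at least $1/2$ in $L_a$.}
\end{equation}

\begin{claim}\label{cl:five}
If $\Delta(\Lambda)=5$, then $|\Lambda|\le7$.
\end{claim}

\begin{proof}
Let $d_\Lambda(y)=5$ and $U:=N_\Lambda(y)$. Call a hub \emph{outer} if it is not in $U\cup\{y\}$. In this proof, ``neighbor'' refers to $\Lambda$ unless a link is named. For $b\in U$, the neighbors of $y$ in $L_b$ are the neighbors of $b$ in $L_y$. If $|L_b|=5$, then $L_b$ is complete multipartite by Lemma~\ref{lem:link}. Hence
\begin{equation}\label{eq:twin}
\text{if $|L_b|=5$, then every outer vertex of $L_b$ has the same neighbors in $L_b$ as $y$.}
\end{equation}
Suppose that $b$ has degree at least three in $L_y$ and has an outer neighbor $p$. Then $|L_b|=5$, and $p$ is the only outer neighbor of $b$. By~\eqref{eq:twin}, $p$ is adjacent in $\Lambda$ to every neighbor of $b$ in $L_y$.

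We show that at most one outer hub has a neighbor in $U$. If $\delta(L_y)\ge3$, this follows from the previous paragraph and the connectivity of $L_y$. Otherwise $L_y=K_{2,3}$, with parts $\{b,c\}$ and $\{a_1,a_2,a_3\}$, say. An outer neighbor of $a_i$ is adjacent to $b$ or $c$ in $L_{a_i}$. This follows from~\eqref{eq:twin} if $|L_{a_i}|=5$, and from connectivity if $|L_{a_i}|=4$. So if two outer hubs $p,q$ have neighbors in $U$, then one is a neighbor of $b$ and the other is a neighbor of $c$. Both then lie in $L_{a_1}$, which therefore has five vertices. By~\eqref{eq:twin}, both are neighbors of $b$, a contradiction.

If $|\Lambda|\ge8$, then by connectivity there is an outer hub $p$ with a neighbor in $U$, and $p$ also has an outer neighbor. As $L_p$ is connected and does not contain $y$, a second outer hub has a neighbor in $U$. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:four}
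If $\Delta(\Lambda)\le4$, then $|\Lambda|\le7$.
\end{claim}

\begin{proof}
Suppose that $|\Lambda|\ge8$. By Lemma~\ref{lem:square}, $\Lambda$ is the square of a path or cycle $Q=\cdots a_{i-1}a_ia_{i+1}\cdots$. If $d_\Lambda(a_i)=4$, then the link of $a_i$, being connected, is the path $a_{i-2}a_{i-1}a_{i+1}a_{i+2}$. Its ends have weight $1/3$ by Lemma~\ref{lem:link}. Of any two hubs at distance two in $Q$, one has degree four in $\Lambda$. By~\eqref{eq:half}, they are not adjacent in $G$. So every edge of $G$ between hubs is an edge of $Q$. Together with~\eqref{eq:clique}, this shows that $d(a,b)\ge d_Q(a,b)$ for all hubs $a,b$.

Choose the numbering so that $d_\Lambda(a_0)=4$. There are $v,v'\in T$ with $N(v)=\{a_{-2},a_{-1},a_0\}$ and $N(v')=\{a_0,a_1,a_2\}$. Since $|Q|\ge8$, the function given by $f(a_i):=i$ for $|i|\le2$ is $1$-Lipschitz. Extend it to a $1$-Lipschitz function on $V(G)$. Then $f(v)=-1$ and $f(v')=1$, and so $\LL f(v)=\LL f(v')=0$. But Theorem~\ref{t:MW} gives $\LL f(v)>\LL f(a_0)>\LL f(v')$, a contradiction.
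\end{proof}

By Claims~\ref{cl:five} and~\ref{cl:four}, there are at most seven hubs. By~\eqref{eq:clique}, at least $3(n-7)$ edges join the hubs to the other vertices. Now~\eqref{eq:bip} gives $3(n-7)\le2n+2g-4$, that is, $n\le2g+17$. This contradiction completes the proof of Theorem~\ref{t:upper}.
\end{proof}

Once $2g+17$ is at least the order of every exception in Theorem~\ref{t:upper}, we have $n(g)\le2g+17$.

\section{Proof of Theorem~\ref{t:main}: the lower bounds}\label{s:lower}

Let $X$, $Y=\{y,y'\}$ and $Z=\{z,z'\}$ be disjoint sets, whose elements we call hubs. A \emph{triple graph} is obtained by adding, for each triple in $X\times Y\times Z$, a positive even number of new vertices adjacent to exactly the three hubs of that triple. This number is the \emph{multiplicity} of the triple.

\begin{lem}\label{lem:embed}
Let $G$ be a triple graph with $h$ hubs and $N$ other vertices, to which we may also add the four edges between $Y$ and $Z$. Then $\eg(G)\le N/2+2-h$.
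\end{lem}

\begin{proof}
For each of the $N$ vertices, take a triangle whose corners are labelled with its three neighbors. Each pair of labels occurs on an even number of sides. Pair up the sides that have the same labels, and glue each pair so as to respect the labels. This gives a closed surface, possibly disconnected. The corners labelled $a$ are arranged into cycles, one around each point of the surface labelled $a$. Choose the pairing with the fewest labelled points.

Suppose that several points have the same label $a$. The pairs $bc$ for which $abc$ is a triple form a connected graph. So there are two glued edges with the same labels $a,b$ whose ends labelled $a$ are different points. Their four sides can be paired in two other ways, and both merge the two cycles at $a$. If the two edges lie in different cycles at $b$, then both ways merge these cycles too. If they lie in the same cycle at $b$, then one of the two ways keeps it a single cycle. So we can reduce the number of labelled points, a contradiction.

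Thus there is one point for each hub, the surface is connected, and its Euler characteristic is $h-3N/2+N$. To embed $G$, put each vertex of degree three inside its triangle, and draw each edge between $Y$ and $Z$ along a glued edge.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:main}]
Let $v$ be a vertex with $N(v)=\{a,b,c\}$, and let $f$ be a $1$-Lipschitz function with $f(v)=0$ and $f(a)=1$. Put $\alpha:=1-f(b)$ and $\beta:=1-f(c)$, and put $\gamma(p):=2-f(p)$ for $p\in N(a)$. All these numbers are nonnegative. Moreover, $\gamma(p)\ge\alpha$ if $p$ is adjacent to $b$, and $\gamma(p)\ge\beta$ if $p$ is adjacent to $c$. The inequality $\LL f(v)>\LL f(a)$ is equivalent to
\begin{equation}\label{eq:gamma}
\sum_{p\in N(a)}\gamma(p)>\frac{\alpha+\beta}{3}\,d(a).
\end{equation}
This holds if $\alpha+\beta=0$, because $\gamma(v)=2$. So we assume that $\alpha+\beta>0$. If the classes of $b$ and $c$ both have size two and all multiplicities are at least $m$, then
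\begin{equation}\label{eq:square}
\sum_{p\in N(a)}\gamma(p)\ge m\bigl(\max\{\alpha,\beta\}+\alpha+\beta\bigr)\ge\tfrac32m(\alpha+\beta).
\end{equation}

Let $g\ge68$. Take a triple graph with $|X|=2$ and $N=2g+8$ in which every multiplicity is $m$ or $m+2$, where $m\ge18$. Each hub has degree at most $4(m+2)<9m/2$, so~\eqref{eq:square} implies~\eqref{eq:gamma} for every edge. The graph is therefore positively curved. It has $2g+14$ vertices, and its Euler genus is at most $g$ by Lemma~\ref{lem:embed}.

Now let $g\equiv7\pmod{12}$, and write $g=6m-5$ with $m$ even. Let $G$ be the triple graph with $|X|=3$ and all multiplicities equal to $m$, together with the four edges between $Y$ and $Z$. Then $|G|=12m+7=2g+17$, and $\eg(G)\le g$ by Lemma~\ref{lem:embed}. Up to symmetry there are three kinds of edges. Let $v$ have neighbors $x\in X$, $y$ and $z$.

For the edge $vx$, we have $d(x)=4m$, and again~\eqref{eq:square} implies~\eqref{eq:gamma}.

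For the edge $vy$, take $a=y$, $b=x$ and $c=z$. We have $d(y)=6m+2$. Of the neighbors of $y$ of degree three, $2m$ are adjacent to $x$, and another $2m$ are adjacent to $z$. Also $\gamma(z)=1+\beta$, and $\gamma(z')\ge\alpha-1$ because $d(x,z')=2$. So the left-hand side of~\eqref{eq:gamma} is at least $(2m+1)(\alpha+\beta)$, which suffices.

For the edge $yz$, define a bijection $\phi\colon N(y)\to N(z)$ as follows. It fixes the $3m$ common neighbors, and it maps $z$ to $y$ and $z'$ to $y'$. For each $x\in X$, it maps the $m$ vertices attached to $\{x,y,z'\}$ to the $m$ vertices attached to $\{x,y',z\}$. The $3m$ pairs of the last kind are at distance two, and $z'$ is adjacent to $y'$. Hence every $1$-Lipschitz function $f$ with $f(z)-f(y)=1$ satisfies
\[
(6m+2)\bigl(\LL f(y)-\LL f(z)\bigr)=6m+2+\sum_{p\in N(y)}\bigl(f(p)-f(\phi(p))\bigr)\ge6m+2+1-1-6m>0.
\]
So $G$ is positively curved, and $n(g)\ge2g+17$. Together with Theorem~\ref{t:upper}, this proves Theorem~\ref{t:main}.
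\end{proof}

\end{document}
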